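\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\oD}{\overline{\Delta}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tp}{\mathrm{top}}

\title{Totally Real Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask when likelihood equations have only real solutions, for all positive data at once. Varchenko proved this for linear models. We prove it for an open set of hypersurface arrangements, and of complete intersections, in every dimension and for all degrees. We characterize the smooth varieties that carry such models. Positivity is far more restrictive. If all critical points lie in the probability simplex, then all are local maxima. Normal crossing models of this kind with ample boundary components live on projective spaces and quadrics. Among squares of varieties in general position, only the squared linear models occur.
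\end{abstract}

\section{Introduction}

Let $f_1,\ldots,f_n$ be real polynomials of degrees $b_1,\ldots,b_n\geq 1$ in $d$ variables. Each data vector $s$ in the open probability simplex $\Delta\subset\R^n$ gives a log-likelihood function
\begin{equation}\label{eq:Lambda}
\Lambda_s\,=\,s_1\log f_1+s_2\log f_2+\cdots+s_n\log f_n .
\end{equation}
Catanese, Ho\c{s}ten, Khetan and Sturmfels \cite[Theorem 1]{CHKS} showed that, for generic $f_i$, its number of complex critical points is the maximum likelihood (ML) degree
\begin{equation}\label{eq:mu}
\mu_d(b)\,=\,[z^d]\;\frac{(1-z)^d}{(1-b_1z)\cdots(1-b_nz)} .
\end{equation}
More generally, we replace the $f_i$ by real rational functions $p_1,\ldots,p_n$ on a variety. These form a {\em model} if they sum to one. We call them {\em totally real} if, for every $s\in\Delta$, all complex critical points of $\Lambda_s$ are real. A model is {\em totally positive} if, in addition, $p$ maps these points into $\Delta$.

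Hyperplane arrangements are totally real by Varchenko's Theorem \cite{Var}. So are suitable arrangements of conics in the plane \cite[Proposition 11]{CHKS}. Friedman, Sturmfels and Wiesmann \cite{FSW} proved that the squared linear models $p_i=\ell_i^2/\sum_j\ell_j^2$ are totally positive, using work of Reinke and Wang \cite{RW}. Friedman \cite{Fri} proved this for the squared Grassmannian of lines. In each case one finds a local maximum in every region, and the regions are as numerous as the complex critical points. The goal of this paper is to determine how far these phenomena extend.

\begin{example}[$d=2,n=2$]\label{ex:cubics}
Two generic plane cubics have ML degree $16$. By a bound of Viro \cite[Theorem 12]{CHKS}, they enclose at most $10$ bounded regions, so counting regions cannot prove total reality. We shall nevertheless construct two cubics such that all $16$ critical points are real for every $s\in\Delta$.
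\end{example}

\begin{example}[A squared conic]\label{ex:conic}
Let $Y\subset\PP^2$ be a real conic in general position, and set $p_i=y_i^2/(y_1^2+y_2^2+y_3^2)$. These functions have six zeros and four poles on $Y$, so the ML degree is $8$. Every real critical point is positive, as for squared linear models. We shall see that, whichever such conic is chosen, some positive data have non-real critical points.
\end{example}

The paper is organized as follows. Section \ref{sec2} recalls how critical points are counted, and proves that Varchenko's critical points survive perturbations uniformly in the data. Section \ref{sec3} constructs special forms by a degeneration in the spirit of Viro's patchworking \cite{Viro}.

Section \ref{sec4} contains our main result. Theorem \ref{thm:main} states that, for all $d$ and all $b_1,\ldots,b_n$, there is a nonempty open set of totally real arrangements. The same holds for the complete intersection models of \cite{HKS} (Corollary \ref{cor:ci}). In \cite[Section 4]{CHKS} one finds the inequalities
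\begin{equation}\label{eq:chain}
\#\{\text{bounded regions}\}\,\leq\,\#\{\text{real critical points}\}\,\leq\,\text{ML degree},
\end{equation}
and the question whether they can be equalities. We answer this for generic arrangements. The second inequality is sharp in all degrees, for all data simultaneously. Proposition \ref{prop:regions} lists the few degrees in which both are sharp.

Section \ref{sec5} treats an arbitrary smooth projective variety. By Theorem \ref{thm:flag}, it carries an open set of totally real models if and only if it has a flag of pencils with real critical points. We deduce that models $p_i=f_i/\sum_jf_j$ of any degree can be totally real.

Section \ref{sec6} shows that positivity is rigid. By Theorem \ref{thm:positive}, all critical points of a totally positive model are local maxima. Hence a model that is smooth in $\Delta$ is totally positive if and only if its ML degree counts its components in $\Delta$. Theorem \ref{thm:class} determines the underlying arrangements for normal crossing models with ample boundary components. Corollary \ref{cor:converse} is a converse to \cite[Theorem 2.1]{FSW}.

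\section{Normal Crossings}\label{sec2}

Let $X$ be a smooth, geometrically irreducible, real projective variety of dimension $m\geq1$. Let $p_1,\ldots,p_n$ be real rational functions which all have the same set of poles $D_\infty$, the support of an ample divisor. Let $D_0$ be the union of their zero divisors. We speak of a {\em normal crossing arrangement} if $D=D_0\cup D_\infty$ has simple normal crossings, and of a {\em normal crossing model} if also $\sum_i p_i=1$. Generic polynomials give such an arrangement on $\PP^d$. Set $U=X\backslash D$. For $s$ in the closed simplex $\oD$, let $Z_s$ be the zero scheme of $\omega_s=\sum_i s_i\,{\rm dlog}\,p_i$, viewed as a section of $\Omega^1_X(\log D)$. The following is standard; see \cite[Theorem 4]{CHKS} and \cite{Huh}.

\begin{lemma}\label{lem:count}
Let $s\in\oD$.
\begin{itemize}
\item[(a)] The scheme $Z_s$ is finite of length $\mu=(-1)^m\chi(U)$. Its points are limits of points of $Z_{s'}$ as $s'\to s$. If $s\in\Delta$, then $Z_s$ is the scheme of critical points of $\Lambda_s$ on $U$.
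\item[(b)] Let $W$ be an intersection of components of $D_0$. Let $x\in W$ be a point at which all $p_i$ with $s_i>0$ are finite and nonzero. If $x$ is critical for $\Lambda_s|_W$, then $x\in Z_s$.
\end{itemize}
\end{lemma}

\begin{proof}
The residues of $\omega_s$ are nonzero along $D_\infty$, and also along $D_0$ if $s\in\Delta$. So $Z_s$ misses these divisors. Being complete and contained in the affine variety $X\backslash D_\infty$, it is finite. Its length is the top Chern number of $\Omega^1_X(\log D)$, which is $\mu$. Isolated zeros persist under perturbation. This proves (a). In (b), the form $\omega_s$ is regular at $x$. Its value is a combination of the $dz_j=z_j\,{\rm dlog}\,z_j$, where the $z_j$ are local equations for the components containing $W$. These vanish at $x$ as logarithmic forms.
\end{proof}

Thus, in a totally real arrangement, the critical points in (b) are real as well. We shall count with the series
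\[
E_b\,=\,\frac{1}{1-(b-1)z}\qquad\text{and}\qquad M_b\,=\,(1+z)E_b .
\]
They satisfy $E_1=M_0=1$ and
\begin{equation}\label{eq:ident}
E_{b+1}-E_b=zE_bE_{b+1},\qquad M_{b+1}-M_b=zM_bE_{b+1},\qquad M_b-zE_b=E_b .
\end{equation}
The complement of $n\geq2$ generic hypersurfaces in $\PP^N$ has signed Euler characteristic
\begin{equation}\label{eq:euler}
[z^N]\,\frac{(1-z)^{N+1}}{\prod_k(1-b_kz)}\,=\,[z^N]\,E_{b_1}M_{b_2}\cdots M_{b_{n-1}}E_{b_n}.
\end{equation}
The left side is \cite[Corollary 6]{CHKS}. The equality follows by substituting $z/(1+z)$ for $z$ in the corresponding residue. In particular, $\mu_d(b)=[z^d]\,E_{b_1}M_{b_2}\cdots M_{b_n}$. If we restrict to the $k$th hypersurface instead of deleting it, then, by additivity of $\chi$, the factor $M_{b_k}$ becomes $M_{b_k}-1$.

Our lower bounds start from the next lemma. Its point is that the size of the perturbation does not depend on $s$. The function $\rho$ in the proof is borrowed from complementarity theory \cite{CH}.

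\begin{lemma}\label{lem:stable}
Let $P\subset\R^k$ be a bounded region of an arrangement of affine-linear functions $\lambda_1,\ldots,\lambda_n$, and let $K$ be a closed ball with $\overline P$ in its interior. Let $g$ be a smooth function without zeros on a closed ball $B\subset\R^l$, whose only critical point is interior and nondegenerate. Suppose $\varphi_1,\ldots,\varphi_n$ are sufficiently $C^1$-close to the functions $g(v)\lambda_i(u)$ on $K\times B$. Then, for every $s\in\Delta$, the function $\sum_i s_i\log|\varphi_i|$ has a critical point in $K\times B$ at which each $\varphi_i$ has the sign that $g\lambda_i$ has on $P\times B$. The cases $k=0$ and $l=0$ are allowed.
\end{lemma}

\begin{proof}
We may assume that $g>0$ and that $\lambda_i>0$ on $P$. Put $\rho(w,\sigma)=(w+\sqrt{w^2+4\sigma})/2$. As $w$ ranges over $\R$, the pair $(\rho(w,\sigma),\rho(-w,\sigma))$ ranges over all nonnegative pairs with product $\sigma$. For $s\in\oD$, consider the square system in $(u,v,w)\in K\times B\times\R^n$ given by
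\begin{equation}\label{eq:smooth}
\varphi_i(u,v)=\rho(w_i,s_i)\ \ \text{for all } i,\qquad \sum_i y_i\nabla\varphi_i(u,v)=0,\qquad\text{where } y_i=\rho(-w_i,s_i).
\end{equation}
For $s\in\Delta$, its solutions are the critical points at which all $\varphi_i$ are positive.

First let $\varphi_i=g\lambda_i$. Any solution satisfies $u\in\overline P$ and $g(v)\sum_iy_i\lambda_i(u)=1$. Hence $\nabla g(v)=0$ and $\sum_iy_i\nabla\lambda_i=0$. So the function $\sum_iy_i\lambda_i$ is the constant $1/g(v)$. Evaluating it at a fixed point of $P$ bounds $y$, and therefore $w$. Thus all solutions, for all $s\in\oD$, lie in the interior of one compact set $\Omega=K\times B\times[-R,R]^n$.

For $s\in\Delta$ there is exactly one solution, and it is nondegenerate, because $\sum_is_i\log\lambda_i$ has negative definite Hessian on $P$. So the system has Brouwer degree $\pm1$ on $\Omega$ for all $s\in\oD$. It is bounded away from zero on the compact set $\oD\times\partial\Omega$. Hence a $C^1$-small change of the $\varphi_i$ preserves the degree for all $s$ at once.
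\end{proof}

\section{Staircases}\label{sec3}

In this section we construct homogeneous problems with many real solutions. Patchworking was applied to critical points by Shustin \cite{Shu}; see \cite{Dem} for recent work, and \cite{BDH} for tropical critical points of toric models. Our forms are built in layers, like the triangulations of Itenberg and Viro \cite{IV}. We give a direct argument, since the exponents we need are special and must vary in compact families.

Let $F_1,\ldots,F_n$ be real forms of degrees $b_k\geq0$ in variables $x_i,\ldots,x_j$. Fix real {\em weights} $s_1,\ldots,s_n$ and {\em currents} $\alpha_0,\ldots,\alpha_n$ with $\alpha_{k-1}-\alpha_k=b_ks_k$. The associated Lagrangian is
\begin{equation}\label{eq:Phi}
\Phi\,=\,\sum_{k=1}^n\bigl(y_kF_k(x)-s_k\log y_k\bigr)\,-\,\alpha_0\log x_i\,+\,\alpha_n\log x_j .
\end{equation}
Its domain is the set where $x\neq0$, where $x_i\neq0$ if $\alpha_0\neq0$, and where $x_j\neq0$ if $\alpha_n\neq0$, taken modulo the scaling $(x,y_k)\mapsto(\tau x,\tau^{-b_k}y_k)$. The form $d\Phi$ descends to this quotient. We regard it as a section of the cotangent bundle with logarithmic poles along $y_1\cdots y_n=0$. Its zeros, called {\em solutions}, are given by
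\[
y_kF_k(x)=s_k\qquad\text{and}\qquad\partial\Phi/\partial x_l=0 .
\]
If $s_k\neq0$, then eliminating $y_k$ produces the term $s_k\log F_k$. If $s_k=0$ and $y_k\neq0$, then $y_k$ is a Lagrange multiplier for the constraint $F_k=0$. Real simple solutions persist under small real perturbations. Hence a lower bound on their number, valid on a compact set of weights and currents, is an open condition.

For a form $F$ in $x_0,\ldots,x_N$ and an interval $I=[i,j]$, let $F_I$ be obtained by setting the variables outside $I$ to zero. The {\em block} $(F_I,\alpha,\beta)$ is the case $n=1$ of \eqref{eq:Phi}, with currents $\alpha,\beta$. Its {\em length} is $r=j-i$. Suppose $(\alpha,\beta)\neq(0,0)$. If $r\geq1$, then every solution has $y\neq0$. If $r=0$ and $F_I\neq0$, then there is one solution. It is simple, and it has $y=0$ only if the weight is zero.

Fix $R>1$. A form $F$ of degree $b\geq1$ is {\em $R$-good} if every block $(F_I,\alpha,\beta)$ of length $r$ with $\alpha>0$ has at least the following number of real simple solutions:
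\[
[z^r]\,M_b\ \ \text{ if }\ 1/R\leq\beta/\alpha\leq R,\qquad\qquad [z^r]\,E_b\ \ \text{ if }\ \beta=0 .
\]
This property is invariant under rescaling the variables. The {\em mirror} of $F$ is $F(x_N,\ldots,x_0)$. By passing to $-\Phi$ and $-y$, we see that the mirror of an $R$-good form obeys the same bounds with $\alpha$ and $\beta$ exchanged.

\begin{proposition}\label{prop:good}
For all $N\geq0$, $b\geq1$ and $R>1$, there is an $R$-good form of degree $b$.
\end{proposition}

The proof uses a gluing lemma. Given integers $\kappa_1<\cdots<\kappa_n$ and $t>0$, the {\em staircase} of $F_1,\ldots,F_n$ consists of the forms
\[
F_k^t(x)\,=\,F_k\bigl(x_0,\,t^{-\kappa_k}x_1,\,t^{-2\kappa_k}x_2,\,\ldots,\,t^{-N\kappa_k}x_N\bigr).
\]
Its restriction to an interval is again a staircase, up to constant factors.

\begin{lemma}\label{lem:stair}
Let the weights and currents range over a compact set on which $\alpha_1,\ldots,\alpha_{n-1}$ are positive, and on which each of $\alpha_0,\alpha_n$ vanishes everywhere or nowhere. Let $G_1,\ldots,G_n$ be power series such that each block $((F_k)_I,\alpha_{k-1},\alpha_k)$ of length $r$ has at least $[z^r]\,G_k$ real simple solutions. Then, for small $t>0$, the Lagrangian of $F_1^t,\ldots,F_n^t$ has at least $[z^N]\,G_1\cdots G_n$ real simple solutions. If $G_k$ counts only solutions with $y_k\neq0$, then these also have $y_k\neq0$.
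\end{lemma}

\begin{proof}
Fix $0=i_0\leq i_1\leq\cdots\leq i_n=N$ and set $I_k=[i_{k-1},i_k]$. Define $e_0=0$ and $e_l=e_{l-1}+\kappa_k$ for $i_{k-1}<l\leq i_k$. The function $l\mapsto e_l-\kappa_kl$ attains its minimum $c_k$ precisely on $I_k$. The substitution $x_l=t^{e_l}\xi_l$, $y_k=t^{-b_kc_k}\eta_k$ gives
\[
y_kF_k^t(x)\,=\,\eta_k\bigl((F_k)_{I_k}(\xi)+O(t)\bigr).
\]
Let $t\to0$, and work on the open set where $\xi_{i_1}\cdots\xi_{i_{n-1}}\neq0$. After adding and subtracting $\alpha_k\log\xi_{i_k}$ for $0<k<n$, the limit Lagrangian is the sum of the Lagrangians of the $n$ blocks on $I_1,\ldots,I_n$. Modulo scaling, our open set is the product of their domains. Indeed, consecutive blocks share one nonzero coordinate, and they can be rescaled so that it matches. Hence every choice of one real simple solution per block gives a real simple solution at $t=0$. It persists for small $t$, uniformly on the compact set.

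It remains to compare different sequences $(i_k)$. Along the solution just constructed, and for $k<n$, the point $(t^{-\kappa_kl}x_l)_l$ converges in $\PP^N$ to a point whose last nonzero coordinate has index $i_k$. So different sequences give different solutions. Summing over all sequences yields the count.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:good}]
We use induction on $N$, starting with $x_0^b$. Let $H_0=1$. For $1\leq k\leq b$, choose a $bR$-good form $H_k$ of degree $k$ in $x_0,\ldots,x_{N-1}$. Replace $H_0,\ldots,H_b$ by their staircase, with $\kappa_k=k$ and $t$ small. We claim that, for small $\epsilon>0$, the following form is $R$-good:
\[
F\,=\,\sum_{k=0}^b\epsilon^{(b-k)^2}x_N^{b-k}H_k .
\]
If $N\notin I$ then $F_I=(H_b)_I$, and the interval $I=\{N\}$ is clear. So let $I=[i,N]$ have length $r\geq1$. We may normalize $\alpha=1$, so that the currents range over compact sets. The weight is $s=(\alpha-\beta)/b$.

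Fix $0\leq k<b$, put $a=b-k$, and substitute $x_N=\epsilon^{1-2a}\xi$. The terms $k$ and $k+1$ of $F$ then dominate. After rescaling $y$, the Lagrangian of the block tends to
\[
y\,\bigl(\xi^aH_k+\xi^{a-1}H_{k+1}\bigr)-s\log y-\alpha\log x_i+\beta\log\xi ,
\]
with $H_k,H_{k+1}$ restricted to $[i,N-1]$. On $y\xi\neq0$ we use the coordinates $y'=y\xi^a$ and $y''=y\xi^{a-1}$. This turns the limit into the Lagrangian of the pair $H_k,H_{k+1}$ on $[i,N-1]$, with weights
\[
s'=-\frac{(k+1)\beta+(b-k-1)\alpha}{b},\qquad s''=\frac{k\beta+(b-k)\alpha}{b},
\]
and currents $\bigl(\alpha,\,(k+1)s'',\,0\bigr)$. The middle current lies between $\alpha$ and $bR\alpha$.

If $s'\neq0$, then Lemma \ref{lem:stair} gives $[z^{r-1}]\,M_kE_{k+1}$ real simple solutions with $y'y''\neq0$. If $s'=0$, then we discard the blocks of length zero for $H_k$, which replaces $M_k$ by $M_k-1$. This happens only for $\beta=0$ and $k=b-1$. All these solutions persist for small $\epsilon$. Different $k$ give different solutions, since $x_N/x_i$ has order $\epsilon^{1-2(b-k)}$. By \eqref{eq:ident},
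\[
z\sum_{k=0}^{b-1}M_kE_{k+1}\,=\,M_b-1 .
\]
So the total is $[z^r]\,M_b$ for $\beta>0$. For $\beta=0$ it is $[z^r]\,(M_b-zE_b)=[z^r]\,E_b$.
\end{proof}

\section{Real in All Degrees}\label{sec4}

We now extend Varchenko's reality statement to hypersurfaces of arbitrary degrees.

\begin{theorem}\label{thm:main}
Fix positive integers $d,n,b_1,\ldots,b_n$. There is a nonempty open set of real polynomials $(f_1,\ldots,f_n)$ of these degrees in $d$ variables with the following property. For every $s\in\Delta$, the function \eqref{eq:Lambda} has exactly $\mu_d(b)$ complex critical points, and all are real and nondegenerate.
\end{theorem}

The staircase of good forms does not give this directly. Its currents tend to zero as $s$ approaches parts of the boundary of $\Delta$, so Lemma \ref{lem:stair} is not uniform there. Instead, we start with hyperplanes and raise one degree at a time. The new critical points appear near infinity. They solve a homogeneous problem in which two weights stay away from zero on all of $\oD$.

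We call $(f_1,\ldots,f_n)$ {\em stable} if there exist a closed ball $K\subset\R^d$ and $\delta>0$ as follows. For all smooth $\varphi_i$ within $\delta$ of $f_i$ in $C^2(K)$, and all $s\in\Delta$, the function $\sum_is_i\log|\varphi_i|$ has at least $\mu_d(b)$ critical points in $K$. A generic hyperplane arrangement has $\binom{n-1}{d}=\mu_d(1,\ldots,1)$ bounded regions, with distinct sign vectors. It is therefore stable, by Lemma \ref{lem:stable}. We write $f^{\tp}$ for the leading form of $f$.

\begin{lemma}\label{lem:raise}
Let $(f_1,\ldots,f_n)$ be stable, let $g$ be a form of degree $b_1+1$, and put $S=\sum_ib_is_i$. Consider the Lagrangian of the forms and weights
\[
(g,\,f_2^{\tp},\ldots,f_n^{\tp},\,f_1^{\tp}),\qquad(-S,\,s_2,\ldots,s_n,\,S+s_1),
\]
with outer currents zero. Suppose it has at least $\nu=[z^{d-1}]\,E_{b_1+1}M_{b_2}\cdots M_{b_n}E_{b_1}$ real simple solutions for each $s\in\oD$. Then $(f_1+\epsilon g,f_2,\ldots,f_n)$ is stable for small $\epsilon>0$.
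\end{lemma}

\begin{proof}
Let $y'$ and $y''$ be the multipliers of $g$ and $f_1^{\tp}$. Both are nonzero at each solution, because $S\geq1$. The ratio $y'/y''$ scales by $\tau^{-1}$, so we can remove the scaling by setting $y'=y''=y_1$. The solutions are then those of
\begin{equation}\label{eq:affine}
y_i\psi_i(\xi)=s_i\ \ \text{for all } i,\qquad\sum_iy_i\nabla\psi_i(\xi)=0,\qquad\xi\neq0,
\end{equation}
where $\psi=(f_1^{\tp}+g,\,f_2^{\tp},\ldots,f_n^{\tp})$. We apply the implicit function theorem over the compact set $\oD$. It gives a compact $K'\subset\R^d\backslash\{0\}$ such that, after any small change of $\psi$ in $C^2(K')$, the system \eqref{eq:affine} has at least $\nu$ real solutions with $\xi\in K'$, for all $s\in\oD$. For $s\in\Delta$, the point $\xi$ determines $y$, so these are $\nu$ distinct critical points.

Let $\tilde f=(f_1+\epsilon g,f_2,\ldots,f_n)$. Then $\epsilon^{b_i}\tilde f_i(\xi/\epsilon)\to\psi_i(\xi)$ as $\epsilon\to0$. Hence $\tilde f$ and its small perturbations have $\nu$ critical points in $\epsilon^{-1}K'$. They also have $\mu_d(b)$ critical points in the ball $K$ given by the stability of $f$. These two sets are disjoint for small $\epsilon$. Finally, $\mu_d(b)+\nu=\mu_d(b_1+1,b_2,\ldots,b_n)$ by \eqref{eq:ident}.
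\end{proof}

To apply Lemma \ref{lem:stair} here, the old and the new leading form must sit at opposite ends of a staircase. We achieve this by alternating sides, much as in Harnack's construction of curves.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Order the indices so that the odd $b_i$ come first, in increasing order, followed by the even $b_i$, in decreasing order. For $1\leq e\leq b_i$, choose a form $F_{i,e}$ of degree $e$ in our $d$ variables. We take a $2$-good form if $e$ is odd, and the mirror of a $2$-good form if $e$ is even. Replace all these forms by their staircase, with $t$ small and with positions
\[
\kappa(i,e)=i+en\ \ \text{ for odd } e,\qquad\qquad\kappa(i,e)=i-en\ \ \text{ for even } e .
\]

We start with affine-linear polynomials whose leading forms are the $F_{i,1}$. Then we proceed in rounds $e=1,2,\ldots\,$. In round $e$, we add a small multiple of $F_{i,e+1}$ to $f_i$ for each $i$ with $b_i>e$. These indices are treated in decreasing order if $e$ is odd, and in increasing order if $e$ is even. We check the hypothesis of Lemma \ref{lem:raise} at each step. Here $S$ is computed with the current degrees, and the forms involved are the $n$ current leading forms and $F_{i,e+1}$.

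Let $e$ be odd. The other leading forms of degree $e+1$ have indices $j>i$. Those of degree $e$ have $j<i$, since they are either waiting to be raised or satisfy $b_j=e$. All remaining ones have smaller degree. So $F_{i,e+1}$ has the smallest position and $F_{i,e}$ has the largest. The former is a mirror and the latter is good. The inner currents decrease from $(e+1)S$ to $e(S+s_i)$. They lie in $[eS,2eS]$ for all $s\in\oD$. Hence Lemma \ref{lem:stair} applies, with series $E$ at both ends and $M$ in between. It yields the $\nu$ required solutions.

Let $e$ be even. Now the other leading forms of degree $e+1$ have $j<i$, and those of degree $e$ have $j>i$. So the mirror $F_{i,e}$ comes first, and the good form $F_{i,e+1}$ comes last. We negate all weights and multipliers, which preserves the solutions. The inner currents then increase from $e(S+s_i)$ to $(e+1)S$, and Lemma \ref{lem:stair} applies as before.

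There are finitely many steps, so one value of $t$ works for all. The conditions just verified are open. We may thus perturb the $F_{i,1}$ and choose constant terms so that the initial hyperplane arrangement is generic, hence stable. By Lemma \ref{lem:raise}, the process ends with a stable tuple of degrees $b_1,\ldots,b_n$. Every nearby tuple has at least $\mu_d(b)$ real critical points for all $s\in\Delta$. The nearby tuples with normal crossings form a nonempty open set. For these, the critical scheme has length $\mu_d(b)$ by Lemma \ref{lem:count}. So it is reduced and real.
\end{proof}

\begin{example}[$d=2,n=2$]
For the cubics in Example \ref{ex:cubics}, the degrees run through $(1,1)$, $(1,2)$, $(2,2)$, $(3,2)$, $(3,3)$. The four steps create $2$, $3$, $5$ and $6$ critical points, for a total of $16$.
\end{example}

As in \cite[Theorem 1]{CHKS}, the polynomials in Theorem \ref{thm:main} need not sum to one. Statistical models are obtained by restriction.

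\begin{corollary}\label{cor:ci}
Fix $r\leq n-2$ and degrees $c_1,\ldots,c_r$. There is a nonempty open set of real complete intersections $X\subset\PP^{n-1}$ of these degrees which meet $\Delta$ and are totally real models.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} in $\R^{n-1}$ to $n$ polynomials of degree one and $r$ polynomials of degrees $c_1,\ldots,c_r$. The first $n$ bound a simplex. We rescale them to sum to one, and take them as coordinates $p_i$. The other $r$ define $X$. By Lemma \ref{lem:count}(b), with $W=X$, this model is totally real. If the $r$ initial hyperplanes pass near an interior point of the simplex, then so does $X$.
\end{proof}

We next settle when both inequalities in \eqref{eq:chain} are sharp. For $d=1$, any generic real-rooted polynomials will do. The case $d=2$ follows from \cite[Theorem 12]{CHKS}.

\begin{proposition}\label{prop:regions}
Let $d\geq3$. There is a real normal crossing arrangement of degrees $b$ with $\mu_d(b)$ bounded regions if and only if all $b_i\leq2$ and at most one $b_i$ equals $2$.
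\end{proposition}

\begin{proof}
Generic hyperplanes have this property. So does a large sphere together with $n-1$ generic hyperplanes, which cut its interior into $\sum_{k\leq d}\binom{n-1}{k}=\mu_d(b)$ regions.

For the converse, consider an arrangement $D$ on a smooth affine variety $W$ of dimension $m$. Its number of bounded regions is $r=\dim H_m(W_\R,D_\R;\mathbb{F}_2)$. Let $r'$ and $r''$ be these numbers after deleting, and after restricting to, one hypersurface. The exact sequence of a triple gives $r\leq r'+r''$. For signed Euler characteristics we have $\mu=\mu'+\mu''$. Also, $r\leq\mu$ for nonempty arrangements. Hence the equality $r=\mu$ passes to nonempty deletions and restrictions. For an empty arrangement, $r$ counts compact components.

In particular, $V(f_i)$ has at least $(b_i-1)^d$ compact real components. Over $\CC$ it has the homotopy type of a bouquet of $(b_i-1)^d$ spheres. Smith's inequality gives $2(b_i-1)^d\leq(b_i-1)^d+1$, so $b_i\leq2$. Suppose $b_1=b_2=2$. Then $f_2$ cuts out $\mu_d(2,2)-\mu_d(2)=2d$ bounded regions on $V(f_1)$. The complex varieties $V(f_1)$ and $V(f_1,f_2)$ have positive dimension, and their total Betti numbers are $2$ and $2d$. So they have at most $1$ and $d$ compact real components. This gives the contradiction $2d\leq d+1$.
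\end{proof}

\section{Real Flags}\label{sec5}

Let $X\subset\PP^N$ be a smooth, geometrically irreducible real variety of dimension $m\geq1$. Real linear forms $f_1,\ldots,f_n$ define the model $p_i=f_i/\sum_jf_j$ on $X$. We ask for which $X$ such a model can be totally real.

Consider real linear forms $h_0,\ldots,h_m$ whose divisors on $X$ are smooth and meet transversally. Set $X_k=(X\cap V(h_1,\ldots,h_k))\backslash V(h_0)$. These forms are a {\em real flag} if all points of $X_m$ are real and, for $0\leq k<m$, all critical points of $h_{k+1}/h_0$ on $X_k$ are real and nondegenerate.

\begin{theorem}\label{thm:flag}
Fix $n>m$. There is a nonempty open set of linear forms $(f_1,\ldots,f_n)$ that give totally real models on $X$ if and only if $X$ has a real flag. In that case the models can be chosen to meet $\Delta$.
\end{theorem}

\begin{proof}
Suppose there is such an open set. Take a generic member, and put $h_0=\sum_jf_j$ and $h_k=f_k$. Apply Lemma \ref{lem:count}(b) with $s$ the $(k+1)$st unit vector. It shows that the critical points on $X_k$, and the points of $X_m$, are real. They are nondegenerate by genericity.

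Conversely, take a real flag and set $h_{m+1}=h_0$. For $k<m$, let $C_k$ be the set of critical points on $X_k$, and let $C_m=X_m$. By transversality, $h_{k+1}$ does not vanish on $C_k$. So the sets $C_k$ are disjoint. Write $\chi_k=\chi(X_k)$ and $\chi_{m+1}=0$. Lemma \ref{lem:count} gives $|C_k|=(-1)^{m-k}(\chi_k-\chi_{k+1})$. The $\chi_k$ have their generic values, again by transversality. By inclusion-exclusion, generic forms $f_i$ have ML degree
\begin{equation}\label{eq:polar}
\mu\,=\,\sum_{k=0}^m(-1)^{m-k}\binom nk\chi_k\,=\,\sum_{k=0}^m\binom{n-1}{k}|C_k| .
\end{equation}

Choose a real $n\times(m+1)$ matrix $(a_{ij})$ whose first $m$ columns each sum to zero, whose last column is positive, and which is otherwise generic. For small $t>0$, put $f_i=\sum_{j=1}^{m+1}t^ja_{ij}h_j$. Then $\sum_if_i$ is a positive multiple of $h_0$, and $p$ maps $X_m$ into $\Delta$.

Fix $c\in C_k$ and work in the chart $h_0=1$. Extend $h_1/h_{k+1},\ldots,h_k/h_{k+1}$ by functions $v$ to real local coordinates at $c$. Substitute $h_j/h_{k+1}=t^{k+1-j}u_j$ for $j\leq k$. As $t\to0$,
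\[
t^{-k-1}f_i\,\longrightarrow\,g(v)\,\bigl(a_{i1}u_1+\cdots+a_{ik}u_k+a_{i,k+1}\bigr),\qquad\text{where } g=h_{k+1}|_{X_k},
\]
in $C^1$ on compact sets. The affine-linear factors form a generic arrangement in $\R^k$, with $\binom{n-1}{k}$ bounded regions. Lemma \ref{lem:stable} gives that many real critical points near $c$, for all $s\in\Delta$. This remains true after a small generic perturbation of the $f_i$. By \eqref{eq:polar} and Lemma \ref{lem:count}, there are no other critical points.
\end{proof}

\begin{corollary}\label{cor:veronese}
For all $b\geq1$ and $n>m\geq1$, there is a nonempty open set of real forms $f_1,\ldots,f_n$ of degree $b$ on $\PP^m$ such that the model $p_i=f_i/\sum_jf_j$ meets $\Delta$ and is totally real.
\end{corollary}

\begin{proof}
We construct a real flag on the Veronese variety. Let $h_0,\ldots,h_{m+1}$ be a staircase of forms of degree $b$, where $h_0$ is the mirror of a $2$-good form and the others are $2$-good. For $0\leq k\leq m$, give $h_0,\ldots,h_{k+1}$ the weights $(-1,0,\ldots,0,1)$. All inner currents equal $b$. Lemma \ref{lem:stair} gives $[z^m]\,E_b^2(M_b-1)^k$ real simple solutions with nonzero multipliers. These persist under a small generic perturbation of the $h_j$. They are then nondegenerate critical points of $h_{k+1}/h_0$ on $X_k$, or points of $X_m$ if $k=m$. By \eqref{eq:euler} and Lemma \ref{lem:count}, there are no others.
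\end{proof}

\section{Positive Models}\label{sec6}

We now require the critical points to be probability distributions. At first we make no transversality assumption. Let $U$ be a smooth, geometrically irreducible real variety of dimension $m$. Let $p:U\to(\CC^*)^n$ be a real morphism with injective differential and $\sum_ip_i=1$. For instance, $U$ can be the smooth locus of any irreducible implicit model, taken inside the torus. We assume that $U_+=U_\R\cap p^{-1}(\Delta)$ is nonempty.

\begin{theorem}\label{thm:positive}
Suppose that all complex critical points lie in $U_+$, for each $s$ in a dense subset of $\Delta$. Then this holds for every $s\in\Delta$, and each critical point is a nondegenerate local maximum.

If $p:U_+\to\Delta$ is proper, then the model is totally positive if and only if its ML degree equals the number of connected components of $U_+$. In that case each component is diffeomorphic to $\R^m$ and contains exactly one critical point.
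\end{theorem}

The first step of the proof uses the residue argument behind Huh's classification of models of ML degree one \cite{Huh2} and the critical slopes of \cite{SV}. The second is a local form of the theorem of Kummer and Shamovich \cite{KS} that real fibered morphisms are unramified at real points.

\begin{proof}
Let $\cL\subset\CC^n\times U$ be the set of pairs $(s,x)$ with $d\Lambda_s(x)=0$. This is a vector bundle of rank $n-m$ over $U$. The projection $\pi:\cL\to\CC^n$ is ramified precisely where the Hessian of $\Lambda_s$ is singular. For $x\in U_+$, the pair $(p(x),x)$ lies in $\cL$, and the Hessian there is the negative definite form $-\sum_i(dp_i)^2/p_i$. So $\pi$ is dominant and generically finite.

{\em Step 1: the fibers over positive data are finite and lie in $U_+$.} Consider the characteristic polynomial of $p_i$ in the field extension $\CC(\cL)/\CC(s)$. Its coefficients are bounded on a dense subset of the positive orthant. Suppose one of them has a pole along an irreducible hypersurface $H$. Then $p_i$ has a pole along a divisor $E$ over $H$, in the normalization of $\CC^n$ in $\CC(\cL)$. The form $\sum_js_j\,{\rm dlog}\,p_j$ is zero on $\cL$. Its residue along $E$ shows that $\sum_j{\rm ord}_E(p_j)\,s_j$ vanishes on $H$. So $H$ is a real hyperplane. By boundedness, it misses the open orthant.

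Thus the coefficients are regular at all positive $s$. So each $p_i$ takes finitely many values on $\pi^{-1}(s)$, and this fiber is finite. It follows that $\pi$ is open at its points. They are therefore limits of points in $U_+$. Since no $p_i$ vanishes on $U$, they lie in $U_+$.

{\em Step 2: real ramification has codimension at least two.} Let $\cL_+$ be the real manifold of pairs in $\cL$ with $s$ positive. Suppose the ramification locus contains a real hypersurface in $\cL_+$. Since the fibers are finite, $\pi$ is an immersion on that hypersurface at a general point. In suitable real analytic coordinates at such a point, $\pi$ has the form $(z_1,\ldots,z_n)\mapsto(\pm z_1^k,z_2,\ldots,z_n)$ with $k\geq2$. Then some positive data have non-real preimages. This contradicts Step 1.

{\em Step 3: the Hessian is negative definite.} The fiber of $\cL_+$ over $x\in U_+$ is convex and contains $p(x)$. So the part of $\cL_+$ over a component of $U_+$ is connected. By Step 2, it stays connected when the ramification locus is removed. The Hessian is negative definite at $(p(x),x)$, and hence on this dense subset. So it is negative semidefinite on $\cL_+$. At a fixed $x$, the Hessian is linear in $s$. Writing $s=(s-\epsilon p(x))+\epsilon p(x)$ with small $\epsilon>0$ shows that it is negative definite.

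Finally, let $p:U_+\to\Delta$ be proper. Then $-\Lambda_s$ is proper and bounded below on each component of $U_+$, so it has a minimum there. If the number of components equals the ML degree, then these are all the critical points for generic $s$. Conversely, for a totally positive model, $-\Lambda_s$ is a proper Morse function with only minima. So each component has exactly one critical point and is diffeomorphic to $\R^m$.
\end{proof}

Thus the count of regions in \cite{Fri,FSW} is the only way in which a smooth model can be totally positive. We next determine where this can happen for normal crossing models.

\begin{theorem}\label{thm:class}
Let $(X,p)$ be a totally positive normal crossing model of dimension $m\geq2$ in which every irreducible component of $D$ is ample. Then one of the following holds over $\CC$.
\begin{itemize}
\item[(a)] $X=\PP^m$, the components of $D_0$ are hyperplanes, and $D_\infty$ has degree one or two.
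\item[(b)] $X=\PP^m$, the divisor $D_\infty$ is a hyperplane, and the components of $D_0$ are hyperplanes or quadrics. For $m\geq3$, at most one of them is a quadric.
\item[(c)] $X$ is a smooth quadric, and $D_\infty$ and all components of $D_0$ are hyperplane sections.
\end{itemize}
\end{theorem}

The proof is by restriction to curves.

\begin{lemma}\label{lem:curve}
In a totally positive normal crossing model of dimension $m\geq1$, let $C$ be an irreducible curve that is the intersection of $m-1$ components of $D_0$. Then $C$ has genus zero, and it meets $D_\infty$ in at most two points.
\end{lemma}

\begin{proof}
We keep only those $p_j$ that do not vanish identically on $C$, and we let $s$ be positive on these indices. Let $Z$ be the set of their zeros on $C$. Each has its poles precisely on the nonempty set $P=C\cap D_\infty$. If $C$ has genus $g$, then $\omega_s$ has $2g-2+|Z|+|P|$ zeros on $C\backslash(Z\cup P)$, counted with multiplicity. By Lemma \ref{lem:count}, these are real, and the $p_j$ are positive there. The $p_j$ have no common zero, so the forms ${\rm dlog}\,p_j$ are not all proportional. Hence the zeros move with $s$. So $C$ has infinitely many real points, and it is a real curve.

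Let $x\in C_\R$ be a point where the $p_j$ are positive. Let $k-1$ be the smallest order of vanishing of the $dp_j$ at $x$. For general $s'$, the form $\omega_{s'}$ has order $k-1$ at $x$. If $\omega_s$ had order at least $k+1$ at $x$, then one of $\omega_{s\pm\epsilon s'}$ would have non-real zeros nearby. So the order is at most $k$ for all positive $s$. For $s=p(x)$, the expansion of $\Lambda_s$ is a constant minus $\sum_j(p_j-s_j)^2/2s_j$, plus higher terms. So the order is $2k-1$. We conclude that $k=1$, and that $\Lambda_s''(x)\neq0$ whenever $x$ is critical. Such $s$ form a convex set containing $p(x)$. Hence all zeros of $\omega_s$ are simple, and they are local maxima.

Consider a component of the positive part of $C_\R$. It carries no local minimum, so it is not a circle, and it contains at most one zero of $\omega_s$. The $p_j$ are bounded on it, so it is an arc with both ends in $Z$. There are at most $|Z|$ such arcs. Hence $2g-2+|P|\leq0$.
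\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
An intersection $W$ of fewer than $m$ components of $D_0$ is smooth, nonempty and connected, by ampleness. Some $p_j$ is not identically zero on $W$. It has a pole there, and hence a zero, which lies on a further component of $D_0$. So $D_0$ has at least $m$ components. For any $m-1$ of them, Lemma \ref{lem:curve} and the adjunction formula give
\begin{equation}\label{eq:adj}
(K_X+D_1+\cdots+D_{m-1})\cdot D_1\cdots D_{m-1}=-2,\qquad D_1\cdots D_{m-1}\cdot D_\infty\leq2 .
\end{equation}

We use a theorem of Ye and Zhang \cite{YZ}, which for $m=2$ is part of classical adjunction theory \cite{Fuj}. Let $\mathcal E$ be an ample bundle of rank $m-1$ on a complex projective $m$-fold $X$, with $K_X+\det\mathcal E$ not nef. Then $X$ is $\PP^m$, or a smooth quadric, or a $\PP^{m-1}$-bundle over a smooth curve such that $\mathcal E$ restricts to $\mathcal O(1)^{m-1}$ on the fibers. We take $\mathcal E=\bigoplus_i\mathcal O(D_i)$.

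In the bundle case, the rational curve $D_1\cap\cdots\cap D_{m-1}$ is a section. So $X=\PP(\bigoplus_j\mathcal O(a_j))$ over $\PP^1$, with $\min_j a_j=0$. Let $\zeta$ be the tautological class and $\phi$ the class of a fiber. Every ample class is $\zeta+\phi$ plus a nef class. So \eqref{eq:adj} implies $m+\sum_ja_j=(\zeta+\phi)^m\leq2$. Thus $X=\PP^1\times\PP^1$ is a quadric. On $\PP^m$ and on quadrics, the inequality in \eqref{eq:adj}, applied to all choices of $m-1$ components, leaves only (a), (b) and (c).
\end{proof}

\begin{example}
All three cases occur. Generic squared linear models have type (a). Their double covers $p_i=\ell_i^2$ on the ellipsoid $\sum_i\ell_i^2=1$ have type (c). For type (b), take $p=(\ell_1^2,\ldots,\ell_{n-1}^2,\,1-\sum_i\ell_i^2)$ with $n\geq m+2$, where the $\ell_i$ are generic affine-linear functions with small coefficients. As in Proposition \ref{prop:regions}, the regions inside this ellipsoid account for the ML degree.
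\end{example}

We end by returning to squared models, for which real critical points are always positive.

\begin{corollary}\label{cor:converse}
Let $Y\subset\PP^{n-1}$ be a smooth, geometrically irreducible real variety of positive dimension. Suppose that $y_1,\ldots,y_n$ and $q=y_1^2+\cdots+y_n^2$ cut out smooth divisors on $Y$ which meet transversally. Then the model $p_i=y_i^2/q$ on $Y$ is totally real if and only if $Y$ is a linear space.
\end{corollary}

\begin{proof}
The if direction is \cite[Theorem 2.1]{FSW}, extended to all $s\in\Delta$ by Lemma \ref{lem:count}. Conversely, let the model be totally real, and hence totally positive. Intersect $Y$ with $\dim Y-1$ coordinate hyperplanes. The resulting smooth connected curve meets $V(q)$ in $2\deg Y$ distinct points. Lemma \ref{lem:curve} gives $\deg Y=1$.
\end{proof}

This proves the claim in Example \ref{ex:conic}. It also shows that the total positivity of the squared Grassmannian of lines depends on its special position. Our results do not classify totally positive models in special position. That class contains the models of ML degree one that meet $\Delta$, and it would be worthwhile to extend Huh's description \cite{Huh2} to all of it.

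\end{document}
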